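\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\stl}{\vspace{3mm}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tO}{\widetilde{\Omega}}

\newtheorem{defi}{\sc Definition}[section]
\newtheorem{theo}[defi]{\sc Theorem}
\newtheorem{prop}[defi]{\sc Proposition}
\newtheorem{coro}[defi]{\sc Corollary}
\newtheorem{rema}[defi]{\sc Remark}
\newtheorem{lemm}[defi]{\sc Lemma}

\newenvironment{demo}{\noindent{\it Proof.}\ }{\nopagebreak\ $\square$\par\stl}

\begin{document}

\begin{center}
{\huge On the annihilator order of a curve singularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}. For a reduced germ $h$ on $(\bC^2,0)$, we look for the smallest $k$ such that $\Ann_\cD\,1/h$ is generated by operators of order at most $k$. When $h$ has multiplicity $m\geq2$, we prove that $k\leq m-1$, and that this bound is attained for every $m$. The same bound holds for the local cohomology class of a reduced complete intersection curve. We also compute, in terms of functions on the curve, the length of the part of the annihilator which the operators of a given order fail to generate. As an application, the annihilator order of Reiffen's curves grows linearly with their multiplicity.

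\section{Introduction}

Let $\cO=\bC\{x_1,\ldots,x_n\}$, with maximal ideal ${\mathfrak m}$. We write $\cD$ for the ring $\cO\langle\partial_1,\ldots,\partial_n\rangle$, and $F_k\cD$ for the operators of order at most $k$. If $u$ is an element of a $\cD$-module, $\Ann^{(k)}_\cD u$ is the left ideal generated by $\Ann_\cD\,u\cap F_k\cD$.

Assume first that $n=2$, and let $h\in{\mathfrak m}$ be a reduced germ. Then $1/h$ generates $\cO[1/h]$ over $\cD$ (\cite{K}, \cite{V}), so that a presentation of this module amounts to a system of generators of $\Ann_\cD\,1/h$. For $k\geq1$, we consider the condition:

\begin{description}
\item[\ \ A$_k$($1/h$)\,:] The ideal $\Ann_\cD\,1/h$ is equal to $\Ann^{(k)}_\cD 1/h$.
\end{description}

The case $k=1$ is well understood. It holds exactly when $h$ is weighted homogeneous (\cite{CU}, \cite{T}), as does the logarithmic comparison theorem \cite{CCMN}. Much less is known for the other curves. F.J. Castro-Jim\'enez and A. Leykin \cite{CL} call {\em annihilator order} the smallest integer $k$ for which {\bf A$_k$($1/h$)} holds; we denote it by $\kappa(1/h)$. They compute it by increasing $k$ until a characteristic cycle takes the expected value. They ask for its value on Reiffen's curves
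$$h_{p,q}=x_1^p+x_2^q+x_1x_2^{q-1},\qquad 4\leq p<q.$$
For $p\leq21$, they find values ranging from $2$ to $13$, which do not seem to depend on $q$. They also raise the general problem of finding the order at which such truncations become stationary (\cite{CL}, \S3.2). We know of no earlier bound for $\kappa(1/h)$ in terms of the multiplicity, and of no proof that $\kappa(1/h)$ is unbounded. Our main result gives the exact maximum for each multiplicity.

\begin{theo}\label{main}
Let $m\geq2$ be an integer.

\noindent(i) If $h\in\bC\{x_1,x_2\}$ is reduced of multiplicity $m$, then $\Ann_\cD\,1/h$ is generated by operators of order at most $m-1$.

\noindent(ii) For $h=x_2^m-x_1(x_2+x_1^{m-1})^m$, we have $\kappa(1/h)=m-1$.
\end{theo}

Thus neither the Puiseux exponents nor the contacts between the branches enter the bound. The germ in (ii) is a branch with the topological type of $x_2^m-x_1^{m^2-m+1}$, whose annihilator order is $1$. Hence both extreme values occur in a single equisingularity class.

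\stl

In the first part, we translate {\bf A$_k$($1/h$)} into a property of the functions on the curve. This can be done in any embedding dimension. Let $(C,0)\subset(\bC^n,0)$ be a reduced curve, $R$ its local ring and $\tR$ the normalization of $R$. Let $R^c\subset\tR$ be the ring of continuous weakly holomorphic functions, that is, those which take the same value at all the points over the origin. We denote by $e_1,\ldots,e_n$ the canonical basis of ${\bf Z}^n$.

\begin{defi}
For $k\geq1$, let $W_k(C)$ be the space of the functions $g\in R^c$ for which there exists a family $(g_\gamma)$, $\gamma\in{\bf N}^n$, $|\gamma|\leq k$, such that $g_0=g$, $g_\gamma\in R$ for $\gamma\neq0$, and
\begin{equation}\label{whitney}
dg_\gamma=\sum_{i=1}^ng_{\gamma+e_i}\,dx_i\quad\mbox{on }C-\{0\},\qquad|\gamma|<k.
\end{equation}
\end{defi}

In other words, $g$ has partial derivatives up to order $k$ in the sense of Whitney, and they are holomorphic on $C$. Clearly $R\subset W_{k+1}(C)\subset W_k(C)$.

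When $C$ is a complete intersection, with ideal $(h_1,\ldots,h_{n-1})\cO$, we denote by $\delta$ the class of $1/h_1\cdots h_{n-1}$ in the local cohomology module
$${\mathcal H}=\cO[1/h_1\cdots h_{n-1}]\Big/\sum_{i=1}^{n-1}\cO[1/h_1\cdots\check{h}_i\cdots h_{n-1}].$$

\begin{theo}\label{length}
Let $C$ be a reduced complete intersection curve. For all $k\geq1$, the $\cD$-module $\Ann_\cD\,\delta/\Ann^{(k)}_\cD\delta$ is a direct sum of $\dim_\bC W_k(C)/R$ copies of $\cD/\cD{\mathfrak m}$. If $n=2$, the same is true with $1/h_1$ in place of $\delta$.
\end{theo}

For $k=1$, this number is the difference between the Milnor and Tjurina numbers of $C$ (Corollary \ref{orderone}).

\stl

The second part contains the main step, for which $C$ need not be a complete intersection.

\begin{theo}\label{holo}
If $(C,0)\subset(\bC^n,0)$ is a reduced curve of multiplicity $m\geq2$, then $W_{m-1}(C)=R$. In particular, if $C$ is a complete intersection, $\Ann_\cD\,\delta$ is generated by operators of order at most $m-1$.
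\end{theo}

This may be compared with the theorem of K. Spallek \cite{Sp}, according to which a weakly holomorphic function of class ${\mathcal C}^k$ is holomorphic when $k$ is large enough. For the proof, we split $C$ into $m$ smooth branches by a ramified covering. We then polarize the Taylor polynomial of $g$, so that each branch gets its own set of variables. This makes possible an induction on the subsets of the set of branches.

\stl

The last part deals with lower bounds. There we prove Theorem \ref{main} (ii), and the following estimate, which is uniform in $q$.

\begin{prop}\label{reiffen}
For $4\leq p<q$, we have $p/3\leq\kappa(1/h_{p,q})\leq p-1$.
\end{prop}

\section{The truncated annihilators of a complete intersection curve}

\subsection{Preliminaries}\label{prelim}

Let $C$ be a reduced curve of multiplicity $m$. We choose the coordinates so that the map $x_1:(C,0)\rightarrow(\bC,0)$ is finite of degree $m$. Let $K$ be the total ring of fractions of $R$. Let $\Omega_K$ (resp. $\tO$) be the space of germs of meromorphic (resp. holomorphic) $1$-forms on the normalization, and $\res:\Omega_K\rightarrow\bC$ the sum of the residues over the branches.

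For $N\geq1$, we pair $K^N$ with $\Omega_K^N$ by $\sum_i\res(q_i\alpha_i)$. For $N=1$ and $\nu\geq0$, each of the spaces $x_1^{-\nu}\tR$ and $x_1^\nu\tO$ is the orthogonal of the other. By duality in finite dimension, a vector subspace $Z$ satisfies:
\begin{equation}\label{biorth}
(x_1^\nu\tO)^N\subset Z\subset\tO^N\quad\Longrightarrow\quad Z^{\perp\perp}=Z.
\end{equation}

In the rest of this part, $C$ is a complete intersection. Let $\omega\subset\Omega_K$ be the orthogonal of $R$, that is, the module of Rosenlicht's regular forms. It is the dualizing module of $C$ (see \cite{BG}). Hence it is the free $R$-module generated by the Poincar\'e residue $\omega_0$ of $dx_1\wedge\cdots\wedge dx_n/h_1\cdots h_{n-1}$.

We view an element $Q=\sum q_\gamma\partial^\gamma$ of $K\otimes_\cO\cD$ as the operator $\varphi\mapsto\sum q_\gamma(\partial^\gamma\varphi)|_C$ from $\cO$ to $K$. The ring $\cD$ acts on the right by composition. We do the same for $\Omega_K\otimes_\cO\cD$, and we set
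$$L=\{q\in K\ |\ dq\in\omega\},\qquad\cL=\{Q\in K\otimes_\cO\cD\ |\ Q(\cO)\subset L\}.$$
Then $L$ is a vector space containing $\tR$, and $\cL$ is a right $\cD$-module. For $P\in\cD$, let $P^t$ be the transposed operator, and let $\widehat{P}\in\omega\otimes_\cO\cD$ be the operator $\varphi\mapsto P^t(\varphi)|_C\,\omega_0$.

\begin{lemm}\label{operators}
An operator $P\in\cD$ annihilates $\delta$ if and only if $\widehat{P}=d\circ Q$ for some $Q\in\cL$. The map $P\mapsto Q$ induces a bijection
$$\Ann_\cD\,\delta\big/\cD(h_1,\ldots,h_{n-1})\longrightarrow\cL,$$
which sends $AP$ to $QA^t$ for $A\in\cD$. The image of $\Ann_\cD\,\delta\cap F_k\cD$ is the space $F_{k-1}\cL$ of the elements of $\cL$ of order at most $k-1$.
\end{lemm}

\begin{demo}
We have $d(\varphi|_C)=(\partial_1\varphi+\sum_{j\geq2}\frac{dx_j}{dx_1}\partial_j\varphi)\,dx_1$. By division with respect to $\partial_1$, any element of $\Omega_K\otimes_\cO\cD$ has a unique expression $d\circ Q+T$, where $Q\in K\otimes_\cO\cD$ and $T$ does not involve $\partial_1$. The same holds at the points of $C-\{0\}$ near the origin. So the property of being of the form $d\circ Q$ may be tested at these points.

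This is also true of the relation $P\delta=0$. Indeed ${\mathcal H}$ is a union of modules isomorphic to $\cO/(h_1^l,\ldots,h_{n-1}^l)\cO$, $l\geq1$. They are Cohen-Macaulay of dimension one, so they have no nonzero element supported at the origin.

At such a point, let us use the coordinates $z=(x_1,h_1,\ldots,h_{n-1})$. Since transposition expresses the right action of $\cD$ on $n$-forms, this change of coordinates only composes $\widehat{P}$ on the right with the multiplication by a unit. The annihilator of $\delta$ is now generated by $\partial_{z_1},z_2,\ldots,z_n$. Write $P=P_1+P_0$, where $P_1$ belongs to this ideal and $P_0$ is a polynomial in $\partial_{z_2},\ldots,\partial_{z_n}$ whose coefficients depend only on $z_1$. Then $\widehat{P}_1$ is of the form $d\circ Q$. The operator $\widehat{P}_0$ does not involve $\partial_{z_1}$, and it vanishes only if $P_0=0$. By uniqueness of the division, $P\delta=0$ if and only if $\widehat{P}=d\circ Q$. In that case $Q\in\cL$, because $\widehat{P}(\cO)\subset\omega$.

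Finally, $P\mapsto\widehat{P}$ has kernel $\cD(h_1,\ldots,h_{n-1})$, maps $F_k\cD$ onto $\omega\otimes F_k\cD$, and sends $AP$ to $\widehat{P}A^t$. If $Q\in\cL$ is nonzero, the order of $d\circ Q$ exceeds that of $Q$ by one. Its coefficients lie in $\omega$, as one sees by applying it to monomials of increasing degree. The remaining statements follow.
\end{demo}

\begin{lemm}\label{plane}
Assume that $n=2$, and let $h=h_1$. For $k\geq1$, the modules $\Ann_\cD(1/h)/\Ann_\cD^{(k)}(1/h)$ and $\Ann_\cD\,\delta/\Ann_\cD^{(k)}\delta$ are isomorphic.
\end{lemm}

\begin{demo}
If $P\cdot1/h=a\in\cO$, then $P-ah$ annihilates $1/h$. Hence $\Ann_\cD\,\delta=\Ann_\cD(1/h)\oplus\cO h$, and this decomposition respects the order. The operators $\partial_ih$, $i=1,2$, obtained by composing $\partial_i$ with the multiplication by $h$, annihilate $1/h$. Thus $\cD h\subset\Ann^{(1)}_\cD(1/h)+\cO h$, and so $\Ann^{(k)}_\cD\delta=\Ann^{(k)}_\cD(1/h)\oplus\cO h$.
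\end{demo}

\subsection{The length formula}

\noindent{\it Proof of Theorem \ref{length}.} By Lemma \ref{plane}, it suffices to treat $\delta$. Let $\cL_k\subset\cL$ be the submodule generated by $F_{k-1}\cL$, and
$$L_k=\{Q(1)\ |\ Q\in F_{k-1}\cL\}\subset L.$$
By Lemma \ref{operators}, the right module associated with $\Ann_\cD\,\delta/\Ann^{(k)}_\cD\delta$ is $\cL/\cL_k$. We first replace these modules by vector spaces, following the principle used by R.C. Cannings and M.P. Holland \cite{CH} for ideals of differential operators on a curve.

\stl

\noindent{\it Assertion 1. The module $\cL/\cL_k$ is isomorphic to $(L/L_k)\otimes_\bC\cD/{\mathfrak m}\cD$.}

\stl

\begin{demo}
As $\tR$ is an $\cO$-module contained in $L$, we have $\tR\subset F_0\cL$ and $\tR\otimes_\cO\cD\subset\cL_k$. So we may work in $E\otimes_\cO\cD$, where $E=K/\tR$.

Each element of $E$ is killed by a power of ${\mathfrak m}$. Hence $E\otimes_\cO\cD$ is the space of all the linear maps $\cO\rightarrow E$ which vanish on a power of ${\mathfrak m}$. Indeed, such a map has a finite dimensional image, so its iterated commutators with the $x_i$ end up being zero, and it is a differential operator. Therefore $E\otimes_\cO\cD=E\otimes_\bC\cO^*$, where $\cO^*\cong\cD/{\mathfrak m}\cD$ is the space of linear forms which vanish on a power of ${\mathfrak m}$.

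The module $\cO^*$ is simple, and its endomorphisms are scalar. Thus every submodule of $E\otimes_\bC\cO^*$ has the form $U\otimes_\bC\cO^*$, where $U\subset E$ is the set of the values of its elements at $1$. For $\cL$, the definition gives $U=L/\tR$. For $\cL_k$, we get $U=L_k/\tR$. Indeed, if $Q\in F_{k-1}\cL$, $A\in\cD$ and $a=A(1)$, then $(QA)(1)=(Qa)(1)$ and $Qa\in F_{k-1}\cL$.
\end{demo}

Since $\res(r\,dq)=-\res(q\,dr)$, the space $L$ is the orthogonal of $dR$. Moreover $dR$ contains $x_1^\nu\tO$ for large $\nu$, and $d$ induces an isomorphism from $R^c/R$ to $\tO/dR$. Consequently, $(q,g)\mapsto\res(q\,dg)$ is a perfect pairing between the finite dimensional spaces $L/\tR$ and $R^c/R$.

\stl

\noindent{\it Assertion 2. The orthogonal of $L_k/\tR$ for this pairing is $W_k(C)/R$.}

\stl

\begin{demo}
Let $N$ be the number of multi-indices $\gamma$ with $|\gamma|<k$. Let $Z\subset\tO^N$ be the image of the Spencer operator
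$$(g_\gamma)_{|\gamma|\leq k}\longmapsto\Big(dg_\gamma-\sum_ig_{\gamma+e_i}dx_i\Big)_{|\gamma|<k},$$
where all the $g_\gamma$, including $g_0$, run through $R$.

The jets of the monomials of degree at most $k$ form a basis of the source over $R$. So the source is spanned over $\bC$ by the families $(r\,\partial^\gamma\varphi)_\gamma$, with $r\in R$ and $\varphi\in\cO$. The image of such a family is $(\partial^\gamma\varphi\,dr)_\gamma$. Its pairing with the coefficients of $Q=\sum_{|\gamma|<k}q_\gamma\partial^\gamma$ is $\res(Q(\varphi)\,dr)$. Hence $Z^\perp=F_{k-1}\cL$.

Choose $\nu$ such that $x_1^\nu\tR\subset R$. A form $\alpha\in x_1^\nu\tO$ has a primitive in $x_1^\nu\tR$. Take this primitive as $g_\gamma$, and set the other entries to zero. The resulting element of $Z$ has component $\alpha$ at $\gamma$. Its other nonzero components lie in $x_1^\nu\tO$ and have indices of smaller length. By induction on $|\gamma|$, we get $(x_1^\nu\tO)^N\subset Z$, and (\ref{biorth}) applies.

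Now $g\in R^c$ is orthogonal to $L_k$ if and only if $(dg,0,\ldots,0)$ is orthogonal to $F_{k-1}\cL$, that is, belongs to $Z$. This means that there is a family $(g_\gamma)$ in $R$ which satisfies (\ref{whitney}) once $g_0$ is replaced by $g_0-g$. As $R\subset W_k(C)$, this is equivalent to $g\in W_k(C)$.
\end{demo}

We conclude that $\dim L/L_k=\dim W_k(C)/R$, and the theorem follows from Assertion 1. $\square$

\begin{coro}\label{orderone}
Let $C$ be a reduced complete intersection curve, with Milnor number $\mu$ and Tjurina number $\tau$. Then $\Ann_\cD\,\delta/\Ann^{(1)}_\cD\delta$ has length $\mu-\tau$. It vanishes if and only if $C$ is weighted homogeneous.
\end{coro}

\begin{demo}
Let $\Omega_C$ be the module of K\"ahler differentials of $C$, and $T$ its torsion. The map $d$ identifies $W_1(C)/R$ with $\Omega_C/(T+dR)$. By results of G.-M. Greuel, we have $\dim\Omega_C/dR=\mu$, $T\cap dR=0$ and $\dim T=\tau$. Moreover, $\mu=\tau$ if and only if $C$ is weighted homogeneous \cite{GMP}. All these facts are collected in \cite{DG}, \S2.
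\end{demo}

For a plane curve, this length can also be obtained from the characteristic cycles and the formula for the Bruce-Roberts number given in \cite{NOLT}.

\section{The bound by the multiplicity}

In this part, $V$ denotes the ring $\bC\{t\}$. The derivation $\theta=t\,d/dt$ acts componentwise on $V^r$.

\subsection{Two classical lemmas}

The first lemma is an elementary case of the saturation lemma for regular connections (R. G\'erard and A. Levelt \cite{GL}).

\begin{lemm}\label{fuchs}
Let $c\in V^r$, with $r\geq1$.

\noindent(i) For all $i\geq0$, $\theta^ic$ belongs to $Vc+V\theta c+\cdots+V\theta^{r-1}c$.

\noindent(ii) If $c(0)=0$, then $c$ belongs to $V\theta c+\cdots+V\theta^rc$.
\end{lemm}

\begin{demo}
After a linear change of coordinates with constant coefficients, we have $c=(u_1,\ldots,u_s,0,\ldots,0)$, where the $u_j$ are nonzero and have distinct orders $n_j$. The matrix $(t^{-n_j}\theta^iu_j)$, $0\leq i<s$, $1\leq j\leq s$, reduces to a Vandermonde matrix at $t=0$, so it is invertible over $V$. Hence $c,\ldots,\theta^{s-1}c$ generate the module $\bigoplus_{j\leq s}t^{n_j}V$, which is stable under $\theta$. This gives (i). If $c(0)=0$, the components of $\theta c$ have the same orders $n_j$. So $\theta c,\ldots,\theta^sc$ generate the same module.
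\end{demo}

The second one concerns polar forms, also known as blossoms \cite{Ra}. Let $B$ be a commutative $\bC$-algebra, and let $G\in B[Y]$, $Y=(Y_2,\ldots,Y_n)$, have degree at most $m$. We take $m$ copies $Y^1,\ldots,Y^m$ of the set of variables $Y$. The {\em polar form} ${\bf G}\in B[Y^1,\ldots,Y^m]$ is obtained by replacing each monomial $Y_{j_1}\cdots Y_{j_l}$ of $G$ by the mean of the products $Y^{a_1}_{j_1}\cdots Y^{a_l}_{j_l}$ over all the sequences of distinct indices $a_1,\ldots,a_l\in\{1,\ldots,m\}$. It is symmetric in $Y^1,\ldots,Y^m$, it has degree at most one in each set $Y^a$, and ${\bf G}(Y,\ldots,Y)=G(Y)$.

\begin{lemm}\label{polar}
If $a_1,\ldots,a_l$ are distinct, then
$$\frac{\partial^l{\bf G}}{\partial Y^{a_1}_{j_1}\cdots\partial Y^{a_l}_{j_l}}(Y,\ldots,Y)=\frac{(m-l)!}{m!}\,\frac{\partial^lG}{\partial Y_{j_1}\cdots\partial Y_{j_l}}(Y).$$
Otherwise, the left-hand side is zero.
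\end{lemm}

\begin{demo}
The last statement holds because ${\bf G}$ has degree at most one in each $Y^a$. For the first one, we differentiate $l$ times the identity ${\bf G}(Y,\ldots,Y)=G(Y)$. This leaves $m!/(m-l)!$ terms, which are equal by symmetry.
\end{demo}

\subsection{The equality $W_{m-1}(C)=R$}

\noindent{\it Proof of Theorem \ref{holo}.} We keep the coordinates of \S\ref{prelim}. Each branch of $C$ has a parameter $t_b$ such that $x_1=t_b^{m_b}$, and $\sum_bm_b=m$. Let $e$ be a common multiple of the $m_b$. We make $V$ a $\bC\{x_1\}$-algebra by setting $x_1=t^e$. The $m$ substitutions $t_b\mapsto\zeta t^{e/m_b}$, $\zeta^{m_b}=1$, define an injective morphism of $V$-algebras
$$V\otimes_{\bC\{x_1\}}\tR\longrightarrow V^m.$$
In this way we regard $\tR$ as a subring of $V^m$, on which $\theta=e\,x_1d/dx_1$. We embed $V$ diagonally in $V^m$, and we denote by $R'\subset V^m$ the ring $V\otimes_{\bC\{x_1\}}R$. Since $V$ is free over $\bC\{x_1\}$, we have
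\begin{equation}\label{descent}
R'\cap\tR=R.
\end{equation}
For $2\leq j\leq n$, let $y_j=(y_{j,1},\ldots,y_{j,m})\in R'$ be the image of $x_j$; its components belong to $tV$. We set $y=(y_2,\ldots,y_n)$.

Let $g\in W_{m-1}(C)$, with a family $(g_\gamma)$ satisfying (\ref{whitney}). After subtracting a constant, we may assume that $g$ vanishes at the origin. We write $\gamma=(i,\rho)$ with $\rho\in{\bf N}^{n-1}$, and we consider the Taylor polynomial
$$G=\sum_{|\rho|\leq m-1}g_{0,\rho}\,\frac{(Y-y)^\rho}{\rho!}\ \in\ V^m[Y].$$
We let $\theta$ and $d/dx_1$ act on polynomials through their coefficients, the variables $Y_j$ being constant.

\stl

\noindent{\it Assertion 1. We have $G(y)=g$, and $(\theta^i\partial_Y^\rho G)(y)\in R$ for $1\leq i+|\rho|\leq m-1$.}

\stl

\begin{demo}
Let $J\subset K[Y]$ be the ideal generated by the $Y_j-y_j$, and let
$$G_i=\sum_{|\rho|\leq m-1-i}g_{i,\rho}\,\frac{(Y-y)^\rho}{\rho!},\qquad0\leq i\leq m-1.$$
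The relations (\ref{whitney}) give $dG_i/dx_1\equiv G_{i+1}$ modulo $J^{m-1-i}$, for $i<m-1$. As $d/dx_1$ maps $J^l$ into $J^{l-1}$, we get by induction $(d/dx_1)^iG\equiv G_i$ modulo $J^{m-i}$. Thus $((d/dx_1)^i\partial_Y^\rho G)(y)=g_{i,\rho}$ for $i+|\rho|\leq m-1$. Finally, for $i\geq1$, $\theta^i$ is a linear combination of the operators $x_1^l(d/dx_1)^l$ with $1\leq l\leq i$.
\end{demo}

Let ${\bf G}\in V^m[Y^1,\ldots,Y^m]$ be the polar form of $G$. We center the $a$-th set of variables on the $a$-th branch, by setting
$$Z^a_j=Y^a_j-y_{j,a},\qquad\nabla=\theta+\sum_{a,j}\theta(y_{j,a})\,\frac{\partial}{\partial Y^a_j},$$
where $y_{j,a}\in V$ is viewed as a diagonal element of $V^m$. The derivation $\nabla$ extends $\theta$ on $V^m$, and $\nabla(Z^a_j)=0$. Let us expand:
$${\bf G}=\sum_\alpha c_\alpha Z^\alpha,\qquad c_\alpha\in V^m,\qquad Z^\alpha=\prod_{(a,j)\in\alpha}Z^a_j.$$
Here $\alpha$ runs through the sets of pairs $(a,j)$ whose first entries are distinct, and we write $|\alpha|\leq m$ for the cardinality of $\alpha$. The substitution $Y^1=\cdots=Y^m=y$ sends $Z^\alpha$ to
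$$A_\alpha=\prod_{(a,j)\in\alpha}(y_j-y_{j,a})\ \in\ R'.$$
The key point is that $A_\alpha$ vanishes on $|\alpha|$ branches: its $a$-th component is zero for each index $a$ which occurs in $\alpha$. Moreover,
\begin{equation}\label{expansion}
g=c_\emptyset+\sum_{\alpha\neq\emptyset}A_\alpha c_\alpha.
\end{equation}

\stl

\noindent{\it Assertion 2. For $i\geq0$ and $1\leq i+|\alpha|\leq m-1$, we have}
\begin{equation}\label{triangular}
\sum_{\beta\supset\alpha}A_{\beta\setminus\alpha}\,\theta^ic_\beta\ \in\ R'.
\end{equation}

\begin{demo}
This sum is the value at $(y,\ldots,y)$ of $\Delta{\bf G}$, where
$$\Delta=\nabla^i\prod_{(a,j)\in\alpha}\frac{\partial}{\partial Y^a_j}.$$
The operator $\Delta$ kills $1$. So it is a $V$-linear combination of monomials in $\theta$ and the $\partial/\partial Y^a_j$, of degrees between $1$ and $m-1$. Polarization commutes with $\theta$. Hence the result follows from Lemma \ref{polar} and Assertion 1.
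\end{demo}

\noindent{\it Assertion 3. If $\alpha\neq\emptyset$, then $A_\alpha\,\theta^ic_\alpha\in R'$ for all $i\geq0$.}

\stl

\begin{demo}
We use a descending induction on $|\alpha|$. If $|\alpha|=m$, then $A_\alpha=0$. Otherwise, let $r=m-|\alpha|\geq1$. For $0\leq i<r$, we multiply (\ref{triangular}) by $A_\alpha$, which gives
$$\sum_{\beta\supset\alpha}A_\beta\,\theta^ic_\beta\in R'.$$
The terms with $\beta\neq\alpha$ belong to $R'$ by the induction hypothesis. Thus $A_\alpha\theta^ic_\alpha\in R'$ for $0\leq i<r$.

Now the product of an element of $V^m$ by $A_\alpha$ depends only on the $r$ components whose indices do not occur in $\alpha$. We apply Lemma \ref{fuchs} (i) to these $r$ components of $c_\alpha$. It shows that, for every $i\geq0$, $A_\alpha\theta^ic_\alpha$ is a $V$-linear combination of the $A_\alpha\theta^lc_\alpha$ with $l<r$. So it belongs to $R'$.
\end{demo}

Let us finally take $\alpha=\emptyset$ in (\ref{triangular}). With Assertion 3, we obtain $\theta^ic_\emptyset\in R'$ for $1\leq i\leq m-1$. Since $g$ and the $A_\alpha$, $\alpha\neq\emptyset$, vanish at $t=0$, so does $c_\emptyset$ by (\ref{expansion}). The quotient of $V^m$ by the diagonal $V$ is isomorphic to $V^{m-1}$, compatibly with $\theta$. Lemma \ref{fuchs} (ii), applied in this quotient, gives
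$$c_\emptyset\in V+V\theta c_\emptyset+\cdots+V\theta^{m-1}c_\emptyset\subset R'.$$
Hence $g\in R'$ by (\ref{expansion}) and Assertion 3, and $g\in R$ by (\ref{descent}). The statement on $\Ann_\cD\,\delta$ then follows from Theorem \ref{length}. $\square$

\stl

\noindent{\it Proof of Theorem \ref{main}, part (i).} By Theorem \ref{holo}, $W_{m-1}(C)=R$. We apply Theorem \ref{length} with $n=2$ and $k=m-1$. $\square$

\stl

For polynomials, this reduces the computation of the annihilator to that of a single module of commutative syzygies, without the stopping test of \cite{CL}.

\begin{coro}
Let $h\in\bC[x_1,x_2]$ define a reduced curve whose points have multiplicity at most $m$, where $m\geq2$. Then the annihilator of $1/h$ in the Weyl algebra is generated by operators of order at most $m-1$.
\end{coro}

\begin{demo}
The operators of order at most $k$ which annihilate $1/h$ form the module of syzygies of the $\partial^\gamma(1/h)$, $|\gamma|\leq k$. By flatness, the annihilator and its truncations commute with the extension of scalars from $\bC[x_1,x_2]$ to the ring of holomorphic germs at a point. For $k=m-1$, their quotient becomes zero after each of these extensions. This follows from Theorem \ref{main} (i) at the singular points of the curve, and it is clear elsewhere. By faithful flatness at each maximal ideal, this quotient is zero.
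\end{demo}

\section{Two families of plane curves}

From now on $n=2$, and we write $x,y$ for $x_1,x_2$. By Theorem \ref{length}, the inequality $\kappa(1/h)>k$ is proved as soon as we exhibit a function in $W_k(C)$ which is not holomorphic.

\subsection{The extremal branches}

\noindent{\it Proof of Theorem \ref{main}, part (ii).} The germ $h=y^m-x(y+x^{m-1})^m$ has multiplicity $m$, and it vanishes on the branch
$$x=t^m,\qquad y=x^{m-1}u,\qquad\mbox{where }u=\frac{t}{1-t}.$$
This branch has multiplicity $m$ too, so $h$ is its reduced equation. We have $\tR=\bC\{t\}$ and $R=\bigoplus_{l<m}\bC\{x\}y^l$. In view of (i), we may assume that $m\geq3$, and we have to show that $W_{m-2}(C)\neq R$.

Let $N=m(m-2)$, and
$$g=x^N\sum_{j\geq1}\frac{t^j}{N+j/m},\qquad\mbox{so that}\qquad\frac{dg}{dx}=x^{N-1}u.$$
Since $x\,du/dx=(u+u^2)/m$, we have $d^ig/dx^i=x^{N-i}P_i(u)$ for $i\geq1$, where $P_i$ is a polynomial of degree at most $i$. For $l\leq i\leq m-2$, the function $x^{N-i}u^l=x^{N-i-(m-1)l}y^l$ belongs to $R$, because $i+(m-1)l\leq mi\leq N$. The family defined by $g_{i,0}=d^ig/dx^i$ and $g_{i,j}=0$ for $j\geq1$ satisfies (\ref{whitney}). Hence $g\in W_{m-2}(C)$.

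For $\varphi\in\bC\{t\}$, let $\lambda(\varphi)\in\bC\{x\}$ be the last coordinate of $(1-t)^{m-2}\varphi$ in the basis $1,t,\ldots,t^{m-1}$ of $\bC\{t\}$ over $\bC\{x\}$. The map $\lambda$ is $\bC\{x\}$-linear. For $l\leq m-2$, $(1-t)^{m-2}u^l$ is a polynomial in $t$ of degree $m-2$, so $\lambda(y^l)=0$. Therefore $\lambda(R)\subset x^{(m-1)^2}\bC\{x\}$. On the other hand, the coefficient of $x^N$ in $\lambda(g)$ is
$$\sum_{l=0}^{m-2}\binom{m-2}{l}\frac{(-1)^l}{N+(m-1-l)/m}=m\int_0^1z^{mN}(z-1)^{m-2}\,dz\neq0.$$
As $N<(m-1)^2$, the function $g$ does not belong to $R$. $\square$

\begin{rema}{\em
For a reduced plane curve, the Bernstein polynomial has no integral root smaller than $-1$ \cite{V}. Hence $\Ann_\cD\,1/h$ is obtained by setting $s=-1$ in $\Ann_{\cD[s]}\,h^s$ (\cite{K}, Proposition 6.2). For the branches above, every system of generators of $\Ann_{\cD[s]}\,h^s$ thus contains an operator of order at least $m-1$ in $\partial_x,\partial_y$.}
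\end{rema}

\subsection{About Reiffen's curves}

\noindent{\it Proof of Proposition \ref{reiffen}.} The germ $h=h_{p,q}$ is semi-weighted homogeneous with initial part $x^p+y^q$. So it is reduced of multiplicity $p$, and the upper bound comes from Theorem \ref{main} (i). For the lower bound, we fix $k\geq1$ with $3k<p$, and we show that $W_k(C)\neq R$.

Let us consider the vector field $v=a\partial_x+b\partial_y$, where
$$a=x((q-1)x+qy),\qquad b=y((p-1)x+py).$$
It is tangent to $C$, since $v(h)=p((q-1)x+qy)h$. The quadratic forms $a$ and $b$ are coprime because $p\neq q$.

Let $S_l$ be the space of homogeneous polynomials of degree $l$, with $S_{-1}=0$. As $\dim S_{p-5}<\dim S_{p-4}$, there exists $\psi\in S_{p-4}$ which is not the divergence of a field $cv$ with $c\in S_{p-5}$. We choose $G_{e_1},G_{e_2}\in S_{p-3}$ such that the form $\alpha=G_{e_1}dx+G_{e_2}dy$ satisfies $d\alpha=\psi\,dx\wedge dy$. Let $g\in R^c$ be the primitive of $\alpha|_C$ which vanishes at the origin.

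\stl

\noindent{\it Assertion 1. The function $g$ belongs to $W_k(C)$.}

\stl

\begin{demo}
The field $v$ is tangent to $C$ and vanishes only at the origin. So it suffices to find $G_\gamma\in S_{p-2-|\gamma|}$, $2\leq|\gamma|\leq k$, such that
$$v(G_\gamma)=a\,G_{\gamma+e_1}+b\,G_{\gamma+e_2},\qquad1\leq|\gamma|<k.$$
Assume that the $G_\gamma$ are known for $|\gamma|=j<k$, and set $l=p-3-j$. The equations with $|\gamma|=j$ form a linear system $S_l^{j+2}\rightarrow S_{l+2}^{j+1}$. It comes from a morphism of vector bundles
$$\cO_{{\bf P}^1}(l)^{j+2}\longrightarrow\cO_{{\bf P}^1}(l+2)^{j+1},$$
which is surjective since $a$ and $b$ have no common zero on ${\bf P}^1$. Its kernel is a line bundle of degree $l-2j-2=p-3(j+1)-2\geq-1$, whose first cohomology group vanishes. Hence the system has a solution.
\end{demo}

\noindent{\it Assertion 2. The function $g$ does not belong to $R$.}

\stl

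\begin{demo}
Suppose that $g=\varphi|_C$ with $\varphi\in\cO$, and write $\alpha-d\varphi=w_1dy-w_2dx$. This form vanishes on $C-\{0\}$. So the field $w=w_1\partial_x+w_2\partial_y$ is tangent to $C$, and its divergence is $\psi$. The germ $aw_2-bw_1$ vanishes on $C$; it is thus a multiple of $h$, and its homogeneous part of degree $p-1$ is zero. As $a$ and $b$ are coprime, the part of $w$ with coefficients of degree $p-3$ is equal to $cv$ for some $c\in S_{p-5}$. Then $\psi$ is the divergence of $cv$, a contradiction.
\end{demo}

Hence $\kappa(1/h)>k$ whenever $3k<p$, that is, $\kappa(1/h)\geq p/3$. $\square$

\begin{rema}{\em
The values computed in \cite{CL} for $p\leq21$ agree with the formula $\kappa(1/h_{p,q})=\lfloor2(p-1)/3\rfloor$. Proposition \ref{reiffen} gives this order of growth, but we have not proved the exact formula for all $p$ and $q$.}
\end{rema}

\end{document}
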